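\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Hy}{\mathbb H^2}

\begin{document}
\title{Convex Central Configurations of Any Number of Bodies\\ in the Hyperbolic Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that there is an absolute constant $L_0$ with the following property. In the $n$-body problem on the hyperbolic plane, for every $n$, all positive masses, every moment of inertia and every cyclic order, at most one convex central configuration has all its mutual distances at least $L_0$. Such a configuration is a nondegenerate minimum, and it inherits every dihedral symmetry of the masses. We also show that, for any given masses and all large values of the moment of inertia, each cyclic order contains exactly one convex central configuration.
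\end{abstract}

\section{Introduction}

The $n$-body problem on the hyperbolic plane $\Hy$, of curvature $-1$, describes point masses $m_i>0$ at positions $q_i\in\Hy$ which obey
\[
m_i\nabla_{\dot q_i}\dot q_i=\nabla_{q_i}U,\qquad U(q)=\sum_{i<j}m_im_j\coth d_{ij},
\]
where $d_{ij}$ is the distance from $q_i$ to $q_j$ (see \cite{DPS}). Fix a point $O\in\Hy$ and let $\rho_i$ be the distance from $O$ to $q_i$. The moment of inertia is
\[
I(q)=\sum_i m_i\sinh^2\rho_i .
\]

\begin{definition}[\cite{DSZ}]
A configuration without collisions is a \emph{central configuration} (c.c.) if $\nabla U+\frac\lambda2\nabla I=0$ for some $\lambda\in\R$. It is \emph{convex} if $n\ge3$ and the bodies are the vertices of a convex geodesic polygon whose interior angles are all less than $\pi$.
\end{definition}

We identify configurations that differ by a rotation about $O$, and we read cyclic orders counterclockwise. Each c.c.\ generates a rigidly rotating solution. Since $\Hy$ has no dilations, c.c.'s are counted on a given level of $I$. The Newtonian problem is the limit $I\to0$.

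In the Newtonian four-body problem, MacMillan and Bartky \cite{MB} found a convex c.c.\ in each cyclic order (see also \cite{Xia}). Its uniqueness became known as the Sim\'o--Yoccoz conjecture \cite[Problem 10]{ACS}. It was first approached through symmetry theorems for some equal masses, due to Long and Sun \cite{LS}, P\'erez-Chavela and Santoprete \cite{PS}, Albouy, Fu and Sun \cite{AFS}, and Fernandes, Llibre and Mello \cite{FLM}. Tomar \cite{Tomar} has recently proved it for all masses, by showing that every convex four-body c.c.\ is a nondegenerate minimum.

Beyond four bodies much less is known. Xiao \cite{Xiao} proves uniqueness for one large and four small masses. The four-body picture does not persist in general: an interior angle can reach $\pi$ when $n=5$ \cite{CH}, and the regular polygon of $n\geq7$ equal masses is not a local minimum \cite{SW}. In $\Hy$, Diacu, Stoica and Zhu \cite{DSZ} extended Moulton's count of the collinear c.c.'s, and Zhu \cite{Zhu} studied compactness and Morse indices. We know of no uniqueness theorem for convex c.c.'s that allows arbitrary $n$ and arbitrary masses in either geometry.

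Our main result is that, in $\Hy$, both uniqueness and minimality hold for any number of bodies beyond a fixed length scale. This scale depends neither on $n$ nor on the masses.

\begin{theorem}\label{thm1}
There is an absolute constant $L_0$ with the following property. Let $n\ge3$, let $m_1,\dots,m_n>0$ and $c>0$, and fix a cyclic order. Then there is at most one convex central configuration in this order such that $I=c$ and
\begin{equation}\label{far}
d_{ij}\ge \min\{L_0,\ 3\log(6n)\}\qquad\text{for all } i\ne j .
\end{equation}
Modulo rotations, it is a nondegenerate local minimum of $U$ on $\{I=c\}$.
\end{theorem}

The symmetry theorems quoted above therefore have the following counterpart.

\begin{corollary}\label{cor1}
Let $q$ be a convex c.c.\ satisfying \eqref{far}. Every permutation of the bodies that preserves the masses, and preserves or reverses the cyclic order, is induced by an isometry fixing $O$. In particular, equal masses form a regular polygon. Four bodies form a kite if two opposite masses are equal, and a rhombus if both pairs of opposite masses are equal.
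\end{corollary}

For large moments of inertia we can drop hypothesis \eqref{far} and prove existence as well.

\begin{theorem}\label{thm2}
For every $n\ge3$ and all $m_1,\dots,m_n>0$ there is $c_0$ such that, for each $c\ge c_0$, every cyclic order contains exactly one convex central configuration with $I=c$. It satisfies \eqref{far}.
\end{theorem}

\begin{corollary}\label{cor2}
For $c\ge c_0$ there are exactly $(n-1)!/2$ convex c.c.'s with $I=c$, up to isometries fixing $O$. All of them are nondegenerate minima.
\end{corollary}

By rescaling, the same count holds for a fixed moment of inertia and all sufficiently negative curvatures. We do not settle uniqueness when some distances are short, even for $n=4$, so our results say nothing about the Newtonian limit. The number $c_0$ depends on the masses, and we compute neither $c_0$ nor $L_0$.

The proof has two parts. Torque identities about a vertex show that a convex c.c.\ satisfying \eqref{far} has only small angles, whatever the masses are. Polygons with small angles lie in a convex set, in coordinates where $I$ is linear and $U$ is strictly convex. The identities are curved relatives of the Laura--Andoyer equations, and convexity is used as in the standard proof of Moulton's theorem.

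Section 2 sets up the equations and the convex set. Theorem \ref{thm1} is proved in Section 3 and Theorem \ref{thm2} in Section 4. The Appendix contains the computation of a second derivative.

\section{Preliminaries}

We realize $\Hy$ as the sheet $t>0$ of $x^2+y^2-t^2=-1$, with the Lorentz product $\langle\,,\rangle$ and $O=(0,0,1)$. Put
\[
t_i=\cosh\rho_i,\qquad c_{ij}=\cosh d_{ij},\qquad s_{ij}=\sinh d_{ij}.
\]
The unit tangent vector at $q_i$ pointing to $q_j$ is $u_{ij}=(q_j-c_{ij}q_i)/s_{ij}$. The equations of a c.c.\ are
\begin{equation}\label{cc}
\sum_{j\ne i}\frac{m_j}{s_{ij}^2}\,u_{ij}=\lambda t_i\,(O-t_iq_i),\qquad i=1,\dots,n .
\end{equation}
The vector $O-t_iq_i$ is tangent at $q_i$, points to $O$, and has length $\sinh\rho_i$. We will use the law of cosines in the form
\begin{equation}\label{cos}
\cosh d=\cosh(\ell-\ell')+2\sinh \ell\,\sinh \ell'\,\sin^2(\gamma/2),
\end{equation}
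where the sides $\ell,\ell'$ enclose the angle $\gamma$ and $d$ is the third side.

\begin{lemma}\label{centre}
For a c.c.\ we have $\lambda>0$ and
\begin{equation}\label{bary}
\sum_i m_it_iq_i=T\,O,\qquad T=\sum_i m_it_i^2 .
\end{equation}
If the c.c.\ is convex, $O$ lies in the interior of the polygon.
\end{lemma}

\begin{proof}
Choose $i$ with $t_i$ maximal. The last coordinate of the left side of \eqref{cc} is negative, and that of the right side is $\lambda t_i(1-t_i^2)$. Hence $\lambda>0$. Now take the cross product of \eqref{cc} with $m_iq_i$ and sum over all $i$. The left sides cancel, so $\sum m_it_iq_i$ is a multiple of $O$, and its last coordinate is $T$. Thus $O$ is a combination of all the vertices with positive coefficients.
\end{proof}

Let $\varphi_i$ be the polar angle of $q_i$ about $O$. We label the bodies counterclockwise and remove the rotations by setting $\varphi_1=0$. As coordinates we take $\varphi_2,\dots,\varphi_n$ and
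\[
J_i=\sinh^2\rho_i,\qquad\text{so that}\qquad I=\sum_i m_iJ_i .
\]
For $J=\sinh^2\rho$ define $h(J)=2\arctan\big(e^{-\rho}\cot\frac\pi8\big)\in(0,\pi)$. Let $\mathcal K$ be the set given by $J_1,\dots,J_n\ge0$ and
\begin{equation}\label{K}
h(J_k)\le \varphi_j-\varphi_i\le 2\pi-h(J_k)\qquad\text{for all } i<j\text{ and } k\in\{i,j\}.
\end{equation}
Let $\mathcal K^+$ be the part of $\mathcal K$ where all $J_i>0$. It contains no collisions.

\begin{lemma}\label{convex}
\begin{enumerate}
\item A convex polygon, labelled counterclockwise, which has $O$ in its interior and all interior angles at most $\pi/8$ belongs to $\mathcal K^+$.
\item In a configuration of $\mathcal K^+$, each body sees all the others within an angle $\pi/4$ of the direction of $O$.
\item The set $\mathcal K^+$ is convex, and on it the Hessian of $U$ in the coordinates $(J,\varphi)$ is positive definite.
\end{enumerate}
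\end{lemma}

\begin{proof}
Consider the triangle $Oq_iq_j$, with angle $\gamma\in(0,\pi]$ at $O$ and angles $\theta_i,\theta_j$ at $q_i,q_j$. Let $\omega$ be the ideal endpoint of the ray from $O$ through $q_j$, and let $\theta_i^*$ be the angle at $q_i$ between $O$ and $\omega$. The law of cosines for angles, in the triangle $Oq_i\omega$, gives
\[
\tan(\gamma/2)\tan(\theta_i^*/2)=e^{-\rho_i}.
\]
So the inequalities \eqref{K} for this pair say exactly that $\theta_i^*\le\pi/4$ and, with the roles exchanged, $\theta_j^*\le\pi/4$. The triangle $q_iq_j\omega$ has angles $\theta_i^*-\theta_i$, $\pi-\theta_j$ and $0$, whose sum is at most $\pi$. Hence
\[
\theta_i\le\theta_i^*\le\theta_i+\theta_j .
\]
If $\gamma=\pi$ all these angles vanish. Statements 1 and 2 follow.

We have $dh/d\rho=-\sin h$, so $h'(J)=-\sin h/\sinh2\rho$. Since
\[
\frac{d}{d\rho}\log\frac{\sin h}{\sinh 2\rho}=-\cos h-2\coth2\rho<0,
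\]
the function $h$ is convex, and therefore so is $\mathcal K^+$.

We show in the Appendix that, along a straight line in the variables $(J_i,J_j,\gamma)$,
\begin{equation}\label{hess}
\begin{split}
\ddot d_{ij}={}&-\sum_{k=i,j}\cos\theta_k\coth\rho_k\,\big(1+\tanh^2\rho_k-\tan^2\theta_k\big)\,\dot\rho_k^2\\
&-\frac{\sinh\rho_i\sinh\rho_j\cos\theta_i\cos\theta_j}{s_{ij}}
\Big(\dot\gamma-\sum_{k=i,j}\frac{\tan\theta_k}{\sinh\rho_k}\,\dot\rho_k\Big)^2 .
\end{split}
\end{equation}
By statement 2 this is negative on $\mathcal K^+$, unless $\dot\rho_i=\dot\rho_j=\dot\gamma=0$. The function $\coth$ is convex and has negative derivative. So $\coth d_{ij}$ has a positive definite Hessian in $(J_i,J_j,\varphi_j-\varphi_i)$. Summing over the pairs gives statement 3.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

Let $q$ be a convex c.c.\ whose mutual distances are all at least $L\ge1$. In view of Lemma \ref{convex}, our task is to bound its interior angles.

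Fix a vertex $a$. In this section the indices $i,j,l$ run over the other bodies, and we write $d_j=d_{aj}$, $s_j=s_{aj}$, $u_j=u_{aj}$. Let $u_0$ be the unit vector at $q_a$ pointing to $O$, and let $\psi_j$ be the oriented angle from $u_0$ to $u_j$. The $\psi_j$ are distinct. They span an interval $[-A_1,A_2]$ with $A_1,A_2>0$, and $A_1+A_2<\pi$ is the interior angle at $q_a$. By \eqref{cos},
\begin{equation}\label{lower}
s_{ij}\ge c_{ij}-1\ge2s_is_j\sin^2\frac{\psi_j-\psi_i}{2}.
\end{equation}

Introduce the positive numbers
\[
f_j=\frac{m_j}{s_j^2},\qquad p_j=\frac{m_jt_js_j}{t_a},\qquad G=\lambda t_a\sinh\rho_a,\qquad \mu=\frac{\lambda t_a^2}{T}.
\]
We have $q_j=c_{aj}q_a+s_ju_j$ and $O=t_aq_a+\sinh\rho_a\,u_0$. So equation \eqref{cc} for the body $a$, and the part of \eqref{bary} tangent at $q_a$, give
\begin{equation}\label{force}
\sum_j f_ju_j=Gu_0=\mu\sum_j p_ju_j .
\end{equation}
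Applying $\det(q_a,\,\cdot\,,q_j)$ to equation \eqref{cc} for the body $j$, we obtain the balance of torques about $q_a$:
\begin{equation}\label{torque}
\sum_{i\ne j}f_i\kappa_{ij}=G\,\frac{t_j\sin\psi_j}{t_as_j},
\qquad
\kappa_{ij}=\frac{s_i^3\sin(\psi_j-\psi_i)}{s_j\,s_{ij}^3}.
\end{equation}

We first show that the directions $u_j$ leave no wide gap.

\begin{lemma}\label{gap}
If $g$ is the difference between two consecutive angles $\psi_j$, then
\[
\sin^6\frac g2<\frac{e^L}{4\sinh^3L}.
\]
\end{lemma}

\begin{proof}
The gap divides the bodies other than $a$ into a set $B$, with the smaller angles, and a set $B'$. Put
\[
F=\sum_{B}f_iu_i,\qquad F'=\sum_{B'}f_ju_j,\qquad P=\sum_{B}p_iu_i,\qquad P'=\sum_{B'}p_ju_j .
\]
For $i\in B$ and $j\in B'$ we have $g\le\psi_j-\psi_i<\pi$, so $u_i\wedge u_j=\sin(\psi_j-\psi_i)>0$.

Multiply \eqref{torque} by $m_js_j^2$ and sum over $j\in B'$. The terms with $i\in B'$ cancel in pairs. By \eqref{force} the right side becomes $Gu_0\wedge P'=\mu P\wedge P'$. Using \eqref{lower} we find
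\begin{equation}\label{cut}
\mu\,P\wedge P'=\sum_{i\in B,\,j\in B'}\frac{m_im_js_is_j}{s_{ij}^3}\;u_i\wedge u_j\le\frac{F\wedge F'}{8\sin^6(g/2)} .
\end{equation}

On the other hand $t_a\le e^{d_j}t_j$, so that
\[
\frac{f_j}{p_j}=\frac{t_a}{t_js_j^3}\le\frac{e^{d_j}}{\sinh^3d_j}\le\varepsilon:=\frac{e^L}{\sinh^3L}.
\]
By \eqref{force} the vectors $F-\mu P$ and $F'-\mu P'$ are opposite, and their wedge product vanishes. Hence
\[
F\wedge F'=\mu\,(F\wedge P'+P\wedge F')-\mu^2P\wedge P'<2\varepsilon\mu\,P\wedge P'.
\]
Comparison with \eqref{cut} gives $8\sin^6(g/2)<2\varepsilon$.
\end{proof}

This bounds the interior angle in terms of $n$ and $L$. To remove the dependence on $n$ we must also exclude a wide fan of many bodies separated by narrow gaps.

\begin{lemma}\label{angle}
There is an absolute constant $L_0\geq1$ such that, if $L\ge\min\{L_0,3\log(6n)\}$, the interior angle at $q_a$ is less than $\pi/8$.
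\end{lemma}

\begin{proof}
If $L\ge3\log(6n)$, Lemma \ref{gap} gives $\sin(g/2)<1.13/(6n)$, so $g<0.38/n$. There are $n-2$ gaps, and their sum is less than $0.38<\pi/8$.

Now suppose that $A_1+A_2\ge\pi/8$. We derive a contradiction when $L$ exceeds an absolute constant. Below, $C$ denotes absolute constants, and ``$L$ large'' always refers to an absolute threshold.

After a reflection we may assume $A_2\ge\pi/16$. Put $\beta_j=A_2-\psi_j\in[0,\pi)$ and $w=1/100$. Divide the bodies into
\[
N_1=\{i:\beta_i<w\},\qquad N_2=\{i:w\le\beta_i\le\pi-w\},\qquad N_3=\{i:\beta_i>\pi-w\},
\]
and let $\sigma_k=\sum_{i\in N_k}f_i$. By \eqref{force}, $\sum f_i\sin\beta_i=G\sin A_2$ and $\sum f_i\cos\beta_i=G\cos A_2$. Therefore
\begin{equation}\label{sigma}
\sigma_2\le \frac{G}{\sin w},\qquad \sigma_3\cos w\le\sigma_1+\sigma_2+G .
\end{equation}
Let $W=\{j:2w\le\beta_j\le4w\}$, and for $j\in W$ let $N(j)=\{i\in N_2:\beta_i>\beta_j\}$.

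\medskip
\noindent\emph{Step 1. Put $\chi=(1-\cos2w)\sin2w$. For $L$ large and every $j\in W$,}
\begin{equation}\label{support}
\sum_{i\in N(j)}f_i\kappa_{ij}\ge\tfrac12\chi G .
\end{equation}

Indeed $2w\le\psi_j\le\pi-2w$, and
\[
t_j=t_ac_{aj}-\sinh\rho_a\,s_j\cos\psi_j\ge t_as_j(1-|\cos\psi_j|).
\]
So the right side of \eqref{torque} is at least $\chi G$.

If $i\in N_3$, then $\beta_i-\beta_j\ge\pi-5w$, and \eqref{lower} gives $\kappa_{ij}\le s_j^{-4}\cos w$. If $i\in N_1$, then $w\le\beta_j-\beta_i\le4w$, and for $L$ large
\[
s_{ij}\le c_{ij}\le s_is_j(\coth^2L-\cos4w)\le9w^2s_is_j .
\]
In this case $\kappa_{ij}\le-(9w^2)^{-3}s_j^{-4}\sin w\le-s_j^{-4}$. By \eqref{sigma}, the total contribution of $N_1\cup N_3$ to the left side of \eqref{torque} is at most
\[
s_j^{-4}(\sigma_3\cos w-\sigma_1)\le\frac{\sigma_2+G}{\sinh^4L}\le\tfrac12\chi G
\]
for $L$ large. The bodies of $N_2$ with $\beta_i<\beta_j$ contribute negative terms. This proves \eqref{support}.

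\medskip
\noindent\emph{Step 2. Put $y_i=e^{-d_i}$ and $\eta=\frac14w\sin w$. There is an absolute constant $K\ge1$ such that, for $L$ large, every $j\in W$ admits an $i\in N(j)$ with}
\begin{equation}\label{step}
(\beta_i+Ky_i)-(\beta_j+Ky_j)\le\frac\eta G\sum_{\beta_j<\beta_l\le\beta_i}f_l .
\end{equation}

Fix $j\in W$. For $i\in N(j)$ put
\[
\delta_i=\beta_i-\beta_j,\qquad D_i=\delta_i+y_i+y_j,\qquad r_i=\delta_i+Ky_i .
\]
We have $\cosh(d_i-d_j)=(y_i^2+y_j^2)/(2y_iy_j)$, and $1/3\le s_ly_l\le1/2$ for all $l$. So \eqref{cos} gives
\[
\frac{D_i^2}{Cy_iy_j}\le c_{ij}\le\frac{D_i^2}{2y_iy_j}.
\]
Since $s_{ij}\ge c_{ij}/2$ and $2c_{ij}\ge e^L$, it follows that
\begin{equation}\label{kernel}
\kappa_{ij}\le\frac{Cy_j^4}{D_i^5},\qquad e^Ly_iy_j\le D_i^2 .
\end{equation}

Suppose that \eqref{step} fails for every $i\in N(j)$. Then $r_i>Ky_j$ for all these $i$. Moreover, for every $r>0$,
\[
\sum_{i\in N(j),\ r_i\le r}f_i\le\frac{Gr}{\eta},
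\]
as one sees from the failure of \eqref{step} at the index of this sum with the largest $\beta_i$. Writing $r_i^{-5}=\int_{r_i}^\infty5r^{-6}dr$, we deduce that for every $R>0$
\begin{equation}\label{tail}
\sum_{i\in N(j),\ r_i\ge R}\frac{f_i}{r_i^5}\le\frac{5G}{4\eta R^4}.
\end{equation}
We split $N(j)$ into two parts.

\begin{itemize}
\item Case 1: $\delta_i\ge Ky_i$. Then $D_i\ge r_i/2$. By \eqref{kernel}, and \eqref{tail} with $R=Ky_j$, these bodies contribute at most $CG\eta^{-1}K^{-4}$ to the sum in \eqref{support}.

\item Case 2: $\delta_i<Ky_i$. Then $Ky_j<r_i<2Ky_i$. Hence $y_j<2y_i$ and $r_i/(2K)\le D_i\le4Ky_i$. The second inequality in \eqref{kernel} now gives $r_i\ge Ky_i\ge e^Ly_j/(16K)$. By the first one and \eqref{tail}, these bodies contribute at most $CG\eta^{-1}K^9e^{-4L}$.
\end{itemize}

The constants $C$ do not depend on $K$. Choose first $K$ and then $L$ so large that
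\[
C\eta^{-1}\big(K^{-4}+K^9e^{-4L}\big)<\tfrac12\chi .
\]
This contradicts \eqref{support} and completes Step 2.

\medskip
\noindent\emph{Step 3.} Take $L$ so large that $Ke^{-L}\le w/2$ and that all the gaps in Lemma \ref{gap} are less than $w$. The $\beta_j$ range from $0$ to $A_1+A_2>3w$, so some body $j_0$ has $2w\le\beta_{j_0}\le3w$. Apply Step 2 repeatedly, starting from $j_0$. The angle $\beta$ increases strictly each time, so we reach a first body $j_k\in N_2$ with $\beta_{j_k}>4w$. The sums on the right of \eqref{step} run over disjoint subsets of $N_2$. Adding these inequalities and using \eqref{sigma}, we get
\[
\frac w2\le\beta_{j_k}-\beta_{j_0}-Ky_{j_0}\le\frac{\eta\,\sigma_2}{G}\le\frac w4 ,
\]
which is absurd.
\end{proof}

We can now finish the proof of Theorem \ref{thm1}. Label the bodies in the given cyclic order. By Lemmas \ref{centre}, \ref{angle} and \ref{convex}, a convex c.c.\ with $I=c$ that satisfies \eqref{far} belongs to $\mathcal K^+\cap\{I=c\}$. This set is convex, because $I$ is linear in the $J_i$. If it contained two different c.c.'s, the derivative of $U$ along the segment joining them would vanish at both ends. This is impossible, since the second derivative is positive. The positivity of the Hessian also shows that the c.c.\ is a nondegenerate local minimum. Theorem \ref{thm1} is proved.

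To obtain Corollary \ref{cor1}, permute the bodies, and reflect in a line through $O$ if the order has been reversed. The result is a convex c.c.\ with the same masses, order and moment of inertia, and it satisfies \eqref{far}. By Theorem \ref{thm1} it is a rotation of $q$.

\section{Proof of Theorem \ref{thm2}}

The masses are now fixed. We first show that \eqref{far} holds automatically when $I$ is large. The proof is a cluster argument of the kind introduced by Shub \cite{Shub} (see also \cite{Zhu}).

\begin{lemma}\label{apart}
Along any sequence of c.c.'s with $I\to\infty$, all the mutual distances tend to infinity.
\end{lemma}

\begin{proof}
Suppose not. Pass to a subsequence along which each $d_{ij}$ is bounded or tends to infinity, and at least one is bounded. The bodies then fall into clusters of bounded diameter, whose mutual distances tend to infinity. We may assume that $\rho_1$ is the largest radius, so that $\rho_1\to\infty$, and that $q_1=(\sinh\rho_1,0,t_1)$. Write $q_i=(x_i,y_i,t_i)$, and let $S$ be the cluster of the body $1$.

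Consider the Killing field $V(x,y,t)=(t,0,x)$. Its length $\sqrt{1+y^2}$ is bounded on $S$, because $|y_i|\le s_{1i}$. The quantity $\langle V(q_i),u_{ij}\rangle=(t_ix_j-x_it_j)/s_{ij}$ is antisymmetric in $i,j$. Take the product of \eqref{cc} with $m_iV(q_i)$ and sum over $S$. The internal terms cancel, and we obtain
\[
\lambda\sum_{i\in S}m_it_ix_i=-\sum_{i\in S,\ j\notin S}\frac{m_im_j}{s_{ij}^2}\,\langle V(q_i),u_{ij}\rangle\longrightarrow0 .
\]
The distance from $q_1$ to the line $x=0$ is $\rho_1$, so eventually $x_i>0$ for all $i\in S$. Hence $\lambda t_1\sinh\rho_1\to0$. As $\rho_1$ is the largest radius, the length of the right side of \eqref{cc} tends to zero for every body.

Now take a cluster with at least two bodies. Along a further subsequence its diameter is attained by a fixed pair $i,j$. For any other body $l$ of this cluster,
\[
s_{ij}s_{il}\langle u_{ij},u_{il}\rangle=c_{ij}c_{il}-c_{jl}>0 .
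\]
The forces from the other clusters tend to zero. So the product of \eqref{cc} with $u_{ij}$ gives $m_j/s_{ij}^2\to0$, although $d_{ij}$ is bounded.
\end{proof}

Thus, for $c$ large, every c.c.\ with $I=c$ satisfies \eqref{far}, and Theorem \ref{thm1} gives uniqueness. As in \cite{Xia}, we prove existence by minimizing over a suitable region. Label the bodies in the given cyclic order and put
\[
\widetilde U=U-\sum_{i<j}m_im_j=\sum_{i<j}\frac{m_im_j}{s_{ij}(c_{ij}+s_{ij})},
\]
with the value $+\infty$ at collisions. This function is lower semicontinuous on the compact set $\mathcal K_c=\mathcal K\cap\{I=c\}$. In the estimates below the constants depend only on the masses.

For $c$ large, the regular polygon centred at $O$ with $J_i=c/\sum_k m_k$ belongs to $\mathcal K_c$. By \eqref{cos} it has $s_{ij}\ge2J_i\sin^2(\pi/n)$. So $\widetilde U$ attains a minimum on $\mathcal K_c$, and this minimum is $O(c^{-2})$.

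On $\mathcal K_c$ we have $t_j=O(\sqrt c)$ for all $j$. If $J_i=0$, then $c_{ij}=t_j=O(\sqrt c)$. If one of the inequalities \eqref{K} is an equality, then for some $i\neq j$ the angle $\gamma$ between $q_i$ and $q_j$ at $O$ satisfies
\[
\sin^2(\gamma/2)\le\tan(\gamma/2)=e^{-\rho_i}\cot\tfrac\pi8 .
\]
By \eqref{cos} we again have
\[
c_{ij}\le\cosh(\rho_i-\rho_j)+\cot\tfrac\pi8\,\sinh\rho_j=O(\sqrt c).
\]
In both cases $\widetilde U\ge m_im_j/(2c_{ij}^2)$ is at least a positive constant times $c^{-1}$.

Hence, for $c$ large, the minimizer satisfies all the inequalities defining $\mathcal K$ strictly. It is therefore a critical point of $U$ on $\{I=c\}$, that is, a c.c. By statement 2 of Lemma \ref{convex}, each body is a vertex of the convex hull, with angle at most $\pi/2$, so the c.c.\ is convex. By Lemma \ref{centre} the point $O$ is interior. The cyclic order of the polygon is then that of the polar angles, which is the given one.

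This proves Theorem \ref{thm2}. Corollary \ref{cor2} follows, because reflections match the $(n-1)!$ cyclic orders in pairs.

\section*{Appendix}

We derive \eqref{hess}. Consider a triangle with sides $\rho_1,\rho_2$ enclosing the angle $\gamma\in(0,\pi)$ at $O$. Let $d$ be the third side, and let the angles $\theta_1,\theta_2$ at $q_1,q_2$ be acute. The first variation formula and the law of sines give
\[
\frac{\partial d}{\partial\rho_k}=\cos\theta_k,\qquad
b:=\frac{\partial d}{\partial\gamma}=\sinh\rho_k\sin\theta_k=\frac{\sinh\rho_1\sinh\rho_2\sin\gamma}{\sinh d}\qquad(k=1,2).
\]
Differentiate $b\sinh d=\sinh\rho_1\sinh\rho_2\sin\gamma$ with respect to $\gamma$, and use
\[
\cos\gamma=-\cos\theta_1\cos\theta_2+\sin\theta_1\sin\theta_2\cosh d .
\]
This yields
\[
b_\gamma=-\frac{\sinh\rho_1\sinh\rho_2\cos\theta_1\cos\theta_2}{\sinh d}.
\]
By the equality of mixed derivatives,
\[
\frac{\partial b}{\partial\rho_k}=\frac{\partial\cos\theta_k}{\partial\gamma}=-\frac{\tan\theta_k}{\sinh\rho_k}\,b_\gamma .
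\]
Hence along any curve
\[
\dot b=b_\gamma\,\zeta,\qquad\text{where}\qquad \zeta=\dot\gamma-\sum_k\frac{\tan\theta_k}{\sinh\rho_k}\,\dot\rho_k .
\]
Along a straight line in $(J_1,J_2,\gamma)$ we have $\ddot\gamma=0$ and $\ddot\rho_k=-(\coth\rho_k+\tanh\rho_k)\dot\rho_k^2$. From $b=\sinh\rho_k\sin\theta_k$ we also have
\[
\dot\theta_k=\frac{\dot b-\cosh\rho_k\sin\theta_k\,\dot\rho_k}{\sinh\rho_k\cos\theta_k}.
\]
Differentiating $\dot d=\sum_k\cos\theta_k\,\dot\rho_k+b\dot\gamma$ and substituting, we find
\[
\ddot d=\sum_k\cos\theta_k\coth\rho_k\big(\tan^2\theta_k-1-\tanh^2\rho_k\big)\dot\rho_k^2+b_\gamma\zeta^2 ,
\]
which is \eqref{hess}. The distance is smooth at $\gamma=\pi$, so the formula extends there by continuity. Differences of polar angles greater than $\pi$ are covered by the symmetry $\gamma\mapsto2\pi-\gamma$.

\end{document}
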